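# Counting $\mathcal N=1$ Vacua via the Generalized Hitchin System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the counting problem posed by the factorization condition of the generalized Hitchin system for two infinite classes of $\mathcal N=1$ theories. The first consists of all $A_1$ theories of class $\mathcal S$ on a punctured surface of any genus, with regular or irregular punctures, deformed by a superpotential linear in the Coulomb branch operators. The second consists of all conformal or asymptotically free linear quivers of $\mathrm{SU}(N)$ groups, with arbitrary ranks and flavors, deformed by adjoint masses. For generic parameters we prove that the vacua are finite in number, and we give closed formulas for the number with each unbroken gauge group $\mathrm U(1)^k$.

## 1 Introduction

Wrapping M5-branes on a Riemann surface $\mathcal C$ turns the infrared dynamics of an $\mathcal N=2$ gauge theory into the geometry of a spectral cover [1–3], and rotating the branes breaks supersymmetry to $\mathcal N=1$ [4]. Bonelli, Giacomelli, Maruyoshi and Tanzini [5] described the rotation by a second Higgs field commuting with the first; see also [6]. In their framework a point of the Coulomb branch survives the deformation when its Seiberg-Witten (SW) curve obeys a factorization condition.

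The condition was solved in [5] one theory at a time. The examples include $\mathrm{SU}(2)$ SQCD, an $\mathrm{SU}(2)^2$ quiver, the $\mathrm{SU}(2)$ $\mathcal N=1^*$ theory and $\mathrm{SU}(N)$ super Yang-Mills. For a general linear quiver it was written down and left unsolved. The framework was developed further in [7, 8] and applied to confinement in [9]. By other methods, counts are known for SQCD [10], for the massive vacua of necklace quivers [11], and for all vacua of the $\mathrm{SU}(2)^2$ necklace [12]. We know of no exact count that includes the Coulomb vacua for an arbitrary number of gauge groups.

In this paper we obtain such counts. Let $\nu_k$ be the number of vacua with $k$ massless photons. Theorem 1 gives $\nu_k$ for every $A_1$ theory with at least one puncture. For genus $g$ and $n$ regular punctures it reads

$$
\nu_{g-1}=2^{n-1}(4^g-1),\qquad \nu_k=2^{\,n+4g-3-2k}\binom{n+g-1}{2k+2-2g}\quad (k\ge g),
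\tag{1.1}
$$

and there are no other vacua. Theorem 2 gives $\nu_k$ for every linear quiver, as a sum over connected graphs with $k$ loops. Both theorems count distinct solutions, with no virtual multiplicities.

The $A_1$ derivation starts from Hitchin's description of the critical points of a Hitchin Hamiltonian [13], which we use in the presence of punctures. We then compactify the problem so that the boundary contributes nothing, and evaluate an intersection number. The dependence on $g$ is the one found in the degree two Gromov-Witten theory of local curves [14], whose Gopakumar-Vafa counterpart is studied in [15, 16]. Those works concern virtual invariants of unpunctured curves.

For linear quivers we are guided by two known ideas. One is the semiclassical labelling of vacua of $\mathrm U(N)$ quivers by positive roots [17]. The other is the integrality of the periods of $d\log t$ on the Dijkgraaf-Vafa (DV) curve [18, 19]. We prove that the exact equations have the semiclassical solutions and no others. The main step is a positivity argument that excludes vacua escaping to infinity at weak coupling.

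Section 2 states the problem. Section 3 treats the $A_1$ theories and section 4 the linear quivers. Section 5 lists what remains open. In appendix A we compare the two formulas where both apply.

## 2 Vacua of the generalized Hitchin system

Let $\mathcal C$ have genus $g$ and canonical bundle $K$. The system of [5] is

$$
\bar D\Phi=0,\qquad \bar D\varphi=0,\qquad [\Phi,\varphi]=0,
\tag{2.1}
$$

where $\Phi$ is the $\mathcal N=2$ Higgs field and $\varphi$ is an adjoint scalar. The superpotential prescribes the poles of $\varphi$ at the punctures in terms of $\Phi$.

Let $\Sigma$ be the compact normalization of the SW curve $\det(\lambda-\Phi)=0$. The eigenvalues of $\varphi$ on the eigenlines of $\Phi$ define a meromorphic function $w$ on $\Sigma$. Conversely, given $w$, multiplication by $\lambda$ and by $w$ on the direct image of a line bundle solves (2.1). The factorization condition of [5] can therefore be put as follows.

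**Definition.** A *vacuum* is a point of the Coulomb branch for which $\Sigma$ carries a meromorphic function $w$ with the polar parts prescribed by the superpotential and no other poles. Its number of *photons* is $k=g(\Sigma)-g$.

We take this dictionary from [5, 8] and derive everything else from it. We count points of the Coulomb branch, so degeneracies that depend on the global form of the gauge group are not included. In all our cases $\Sigma$ is connected. "Generic" means outside a proper algebraic subset.

We shall use the Mittag-Leffler theorem: a function with polar parts $w_p$ exists if and only if

$$
\sum_p \operatorname{Res}_p\, w_p\,\omega=0\qquad\text{for every holomorphic differential }\omega\text{ on }\Sigma .
\tag{2.2}
$$

## 3 $\mathcal N=1$ vacua in $A_1$ theories

### 3.1 The counting formula

The SW curve is $\lambda^2=\theta$. The quadratic differential $\theta$ has poles of order $h_i\ge2$ at $n\ge1$ punctures $p_i$, and a puncture is regular when $h_i=2$. The first $r_i=\lfloor h_i/2\rfloor$ Laurent coefficients at $p_i$ are masses and couplings. Put

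$$
R=\sum_i r_ip_i,\qquad D=\sum_i(h_i-r_i)p_i,\qquad A=K^2(R+D).
$$

The masses and couplings form an element $\beta\in H^0(A|_R)$ that is nonzero at each $p_i$. The Coulomb branch is $\{\theta\in H^0(A):\theta|_R=\beta\}$. It is an affine space over $H^0(K^2(D))$, and we assume its dimension $3g-3+\deg D$ is positive.

The boundary condition is that $w-\lambda(\zeta_i)$ be regular above $p_i$, where $\zeta_i$ is a meromorphic vector field near $p_i$. It corresponds to the superpotential

$$
W=\sum_i\operatorname{Res}_{p_i}(\zeta_i\theta).
$$

Its linear part $\mu\in H^0(K^2(D))^*$ can be any functional. For regular punctures this is the general adjoint mass deformation. With Argyres-Douglas matter it also contains terms linear in the Coulomb branch operators of the matter sector.

Let $o$ be the number of odd $h_i$, and let $e=\sum_i(r_i-1)$.

**Theorem 1.** *Fix any $(\mathcal C,p_1,\dots,p_n)$. For generic $(\beta,\mu)$ there are finitely many vacua, and*

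$$
\sum_k\nu_k\,z^{2(k+1-g)}=\Big[\,2^g\,z^{o}\,(2+z)^{g+n-1}(1+z)^{e}\,\Big]_{\rm even}-2^{n-1}\delta_{o,0},
\tag{3.1}
$$

*where the bracket retains the even powers of $z$.*

The proof occupies sections 3.2–3.4.

### 3.2 Factorization condition

Write the zero divisor of $\theta\in H^0(A)$ as $2\Delta+B$ with $B$ reduced. Let $s$ be the section that vanishes on $\Delta$, and set

$$
L=K(D-\Delta),\qquad \ell=\deg L .
$$

Then $L^2=\mathcal O(B+D-R)$, and $\Sigma$ is the corresponding double cover, branched at $B$ and at the odd poles. Hence

$$
k=g-1+\ell,\qquad d:=\deg\Delta=2g-2+\deg D-\ell,\qquad b:=\deg B=2\ell-o .
\tag{3.2}
$$

The cover is disconnected only if $\theta$ is the square of a one-form on $\mathcal C$. The residue theorem excludes this for generic $\beta$.

Since $\lambda(\zeta_i)$ is odd under the exchange of sheets, only odd differentials $\omega$ contribute to (2.2). These correspond to sections $\eta\in H^0(KL)$, with $\lambda\omega$ equal to the pullback of $s\eta$. The sum of residues is $2\mu(s\eta)$. Thus $\theta$ is a vacuum exactly when

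$$
\mu\ \text{ vanishes on }\ s\,H^0(KL)=H^0\big(K^2(D-\Delta)\big).
\tag{3.3}
$$

This is the punctured form of the criterion in [13].

**Unramified covers.** Suppose $\ell=0$, so that $o=0$ and $R=D$. Then $L$ is one of the $4^g-1$ line bundles of order two, and $\theta=s^2$ with $s\in H^0(KL(D))$. There are $2^n$ square roots $s|_D$ of $\beta$. Since $H^1(KL)=0$, each extends to an affine space of sections over $H^0(KL)$, which has dimension $g-1$.

On this affine space (3.3) is a square linear system with matrix $\mu(\eta\eta')$. The matrix is invertible when $\mu$ is a sum of evaluations at $g-1$ general points, hence for generic $\mu$. Identifying $s$ with $-s$ gives $2^{n-1}(4^g-1)$ vacua. This is the constant term of (3.1).

From now on $\ell\ge1$, so that $k\ge g$. We may assume $b,d\ge0$. Otherwise there are no vacua, and the coefficient of $z^{2\ell}$ in (3.1) also vanishes, because the polynomial in brackets is divisible by $z^o$ and has degree $g-1+\deg D$.

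### 3.3 Compactification and transversality

Let $\mathcal C_d$ denote the $d$-th symmetric product, and define the projective scheme

$$
X=\{(\Delta,B)\in\mathcal C_d\times\mathcal C_b:\ 2\Delta+B\in|A|\}.
$$

Here $B$ is no longer required to be reduced. A point of $X$ determines $\theta$ up to scale, and the map $X\to|A|$ is finite. We keep the notation $L=K(D-\Delta)$, so that $\mathcal O(\Delta+B)=KL(R)$.

**Dimension estimates.** Let $Z$ be the reduced divisor of zeros of $\theta$ away from the punctures, and put $E=\Delta+B-Z\ge0$. Stratify $X$ by the multiplicities of $\Delta$ and $B$ at the punctures and at the points of $Z$. Along a stratum $Y$, the ratio $\delta\theta/\theta$ has at most simple poles on $Z$ and no other poles. A finite map is generically immersive, and $\mathcal O(Z)=KL(R-E)$, so

$$
\dim Y\le h^0\big(KL(R-E)\big)-1 .
\tag{3.4}
$$

We need three facts about $X$.

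1. The open set $X^\circ$ where $E=0$ is cut out transversally and has dimension $k+\deg R-1$. Indeed, the cokernel of the derivative of the Abel-Jacobi map there is dual to $H^0(K(-\Delta-B))=H^0(L^{-1}(-R))=0$.
2. The complement of $X^\circ$ has dimension at most $k+\deg R-2$. This follows from (3.4), since $KL(R)$ has degree at least $2g$ and so has no base points.
3. The locus $X^\infty$ where $\Delta+B\ge R$ has dimension at most $k-1$. This follows from (3.4), since there $E\ge R$ and $h^0(KL)=k$.

**Masses and couplings.** Let $H$ be the pullback of the hyperplane bundle of $|A|$. Extend $\beta$ to a trivialization of $A$ near each puncture, so that $f=\theta/\beta$ is an $H$-valued function there. Since $f$ vanishes on $2\Delta$, its differential along $\mathcal C$ is divisible by $s$. We impose

$$
f(p_1)=\dots=f(p_n),\qquad \frac{df}{s}\ \text{ vanishes to order at least } r_i-1\text{ at }p_i .
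\tag{3.5}
$$

These equations define a section of a vector bundle $\mathcal G$ on $X$ of rank $n-1+e=\deg R-1$. It is filtered by $n-1$ copies of $H$ and by $e$ line bundles $H\otimes\mathcal O(-\Delta)|_{p_i}$.

If the common value $f(p_i)$ is nonzero, (3.5) says that $\theta|_R$ is proportional to $\beta$. Call this locus $X_\beta$. If the common value is zero, then $df/s$ has order $\operatorname{mult}_{p_i}(\Delta+B)-1$, and (3.5) says that $\Delta+B\ge R$. The zero locus is therefore $X_\beta\cup X^\infty$.

The locus $X_\beta$ is a fiber of the rational map $\theta\mapsto[\theta|_R]\in\mathbb P^{\deg R-1}$. Take $\beta$ generic. By fact 1 and generic smoothness, $X_\beta\cap X^\circ$ is smooth of dimension $k$. By facts 2 and 3, the rest of the zero locus has dimension less than $k$.

**The superpotential.** The spaces $H^0(K^2(D-\Delta))$ form a rank $k$ subbundle $\mathcal F$ of the trivial bundle with fiber $H^0(K^2(D))$. Condition (3.3) is the vanishing of the section of $\mathcal F^*$ defined by $\mu$, and such sections generate $\mathcal F^*$.

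A general section of a globally generated bundle of rank $k$ has no zeros on a given subvariety of dimension less than $k$. It vanishes transversally on a given smooth subvariety of dimension $k$. So for generic $\mu$ the common solutions of (3.3) and (3.5) are finitely many reduced points of $X_\beta\cap X^\circ$. There $B$ is reduced, so these points are exactly the vacua with $k$ photons. By the localized top Chern class formula [21, ch. 14],

$$
\nu_k=\int_{[X]}c_k(\mathcal F^*)\,c_{\rm top}(\mathcal G).
\tag{3.6}
$$

Here $[X]$ is the refined pullback of the diagonal of $\operatorname{Pic}^b\times\operatorname{Pic}^b$ under $(\Delta,B)\mapsto(A(-2\Delta),\mathcal O(B))$. Any excess components of $X$ contribute nothing, because the section has no zeros outside $X^\circ$.

### 3.4 The intersection number

Let $x$ and $y$ be the classes of the divisors $\{\Delta\ni p\}$ and $\{B\ni p\}$, and let $\Theta$ be the theta class. Then $c_1(H)=2x+y$, so

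$$
c_{\rm top}(\mathcal G)=(2x+y)^{n-1}(x+y)^e .
\tag{3.7}
$$

We use three standard results on symmetric products [20].

- One has $\int_{\mathcal C_d}x^{d-i}\Theta^i=g!/(g-i)!$, which is zero for $i>g$.
- By Poincaré's formula, the Abel-Jacobi map of $\mathcal C_b$ pushes $y^j$ forward to $\Theta^a/a!$, where $a=g-b+j$. The result is zero unless $0\le a\le g$.
- The bundle $\mathcal F$ is $\mathcal O(-x)$ tensored with the pullback of a Picard bundle, whose total Chern class is $\exp(-\Theta)$. Hence $c_k(\mathcal F^*)=\sum_{i=0}^k x^{k-i}\Theta^i/i!$.

The map $\Delta\mapsto A(-2\Delta)$ pulls the theta class back to $4\Theta$. Since $k\ge g$, we obtain

$$
\begin{aligned}
\int_{[X]}c_k(\mathcal F^*)\,x^{\deg R-1-j}y^j
&=\sum_{i=0}^{g-a}\frac{4^a}{a!\,i!}\,\frac{g!}{(g-a-i)!}\\
&=\binom ga4^a\,2^{g-a}=[z^{b-j}]\,(4+2z)^g .
\end{aligned}
$$

Inserting (3.7) in (3.6) gives

$$
\nu_k=[z^{b}]\ (4+2z)^g(2+z)^{n-1}(1+z)^e .
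$$

By (3.2) we have $b=2(k+1-g)-o$. This proves Theorem 1. $\square$

### 3.5 Examples

The formula gives the following values in small cases.

| Theory | $g$ | Pole orders | $\nu_0$ | $\nu_1$ |
|---|---|---|---|---|
| $\mathrm{SU}(2)$ SYM | 0 | 3, 3 | 2 | 0 |
| $N_f=1$ | 0 | 3, 4 | 3 | 0 |
| $N_f=2$ | 0 | 4, 4 or 2, 2, 3 | 4 | 0 |
| $N_f=3$ | 0 | 2, 2, 4 | 5 | 0 |
| $N_f=4$ | 0 | 2, 2, 2, 2 | 6 | 0 |
| $\mathrm{SU}(2)^2$ with a bifundamental | 0 | 3, 2, 3 | 4 | 1 |
| $\mathcal N=1^*$ | 1 | 2 | 3 | 0 |
| $\mathrm{SU}(2)^2$ necklace | 1 | 2, 2 | 6 | 2 |

The first seven rows are the theories solved in [5], often at special masses where some vacua merge. The last row reproduces the six massive and two Coulomb vacua of [12].

For regular punctures (3.1) reduces to (1.1). The total number of vacua is then

$$
2^{g-1}\big(3^{n+g-1}+1\big)-2^{n-1}.
$$

On the sphere this is the Stirling number of the second kind $S(n,3)$, equal to $6,25,90,\dots$ for $n=4,5,6,\dots$. For $g\ge2$ no vacuum is massive.

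## 4 Linear quivers and their Dijkgraaf-Vafa curves

### 4.1 The counting formula

Consider the gauge group $\prod_{\alpha=1}^{M-1}\mathrm{SU}(N_\alpha)$, with bifundamentals between adjacent nodes and $F_\alpha$ flavors at node $\alpha$. Set $N_0=N_M=0$, and assume

$$
2N_\alpha\ge N_{\alpha-1}+N_{\alpha+1}+F_\alpha .
\tag{4.1}
$$

Let the flavor $a$ have mass $m_a$ and belong to the node $s_a$. The SW curve is [1]

$$
P(t,v)=\sum_{\alpha=0}^M(-1)^\alpha G_\alpha(v)\,t^{M-\alpha}=0,\qquad
G_\alpha=g_\alpha(v)\prod_{a:\,s_a<\alpha}(v-m_a)^{\alpha-s_a},
\tag{4.2}
$$

where $g_0=1$ and $g_\alpha$ is a polynomial of degree $N_\alpha$.

The two leading coefficients of the $g_\alpha$ encode the couplings and bifundamental masses. We fix them by prescribing the $M$ roots at large $v$:

$$
t_j=T_j\,v^{d_j}\Big(1-\frac{b_j}{v}+O(v^{-2})\Big),\qquad d_j=N_j-N_{j-1}+\#\{a:s_a<j\}.
\tag{4.3}
$$

The Coulomb branch is the set of polynomials (4.2) obeying (4.3). Condition (4.1) says that $d_1\ge\dots\ge d_M$. The gauge couplings are $q_\alpha=T_{\alpha+1}/T_\alpha$. The masses $(m,b)$ range over the vector space $\mathcal M$ defined by $\sum_jb_j=\sum_a(M-s_a)m_a$.

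Let $\infty_j\in\Sigma$ be the point at infinity on the $j$-th branch. In a vacuum $w$ is holomorphic at finite $v$, and

$$
w=\mu_jv+c_j+O(1/v)\quad\text{at }\infty_j .
\tag{4.4}
$$

The differences $\mu_{\alpha+1}-\mu_\alpha$ are the adjoint masses. The constants $c_j$ are not prescribed: they are the shifts that distinguish $\mathrm{SU}(N)$ from $\mathrm U(N)$ in [5]. We fix the additive constant in $w$ by $\sum_jc_j=0$. The DV curve is the plane curve of degree $M$

$$
Q(v,w)=\prod_j\big(w-w_j(v)\big)=0,
$$

where $w_j(v)$ are the values of $w$ on the $M$ sheets. Its normalization is $\Sigma$, because the $\mu_j$ are distinct.

Introduce variables $z_1,\dots,z_{M-1}$, put $z_{ij}=z_iz_{i+1}\cdots z_{j-1}$ for $i<j$, and define

$$
\chi_s(z)=\sum_{\substack{S\subset\{1,\dots,M\}\\ |S|=M-s}}\ \prod_{\alpha=1}^{M-1} z_\alpha^{\,|S\cap\{1,\dots,\alpha\}|-\max(0,\alpha-s)} .
$$

This is a fundamental character of $\mathrm{SL}(M)$, normalized to have constant term $1$. For instance, $\chi_1=1+z_1+z_1z_2+\cdots+z_1\cdots z_{M-1}$.

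**Theorem 2.** *For generic couplings, masses and $\mu_j$ there are finitely many vacua, and*

$$
\nu_k=\big[z_1^{N_1}\cdots z_{M-1}^{N_{M-1}}\big]\ \prod_{s=1}^{M-1}\chi_s(z)^{F_s}\ \sum_\Gamma\ \prod_{(ij)\in\Gamma}\frac{z_{ij}}{(1-z_{ij})^2},
\tag{4.5}
$$

*where $\Gamma$ runs over the connected simple graphs on the vertices $1,\dots,M$ with $M-1+k$ edges.*

We first restate the formula. A *configuration* consists of subsets $S_a\subset\{1,\dots,M\}$ of size $M-s_a$ and integers $N_{ij}=-N_{ji}$, with $N_{ij}\ge0$ for $i<j$. We require the graph $\Gamma=\{(ij):N_{ij}\neq0\}$ to be connected, and

$$
d_j=\#\{a:j\in S_a\}+\sum_lN_{jl}.
\tag{4.6}
$$

Summing (4.6) over $j\le\alpha$ gives

$$
N_\alpha=\sum_a\Big(|S_a\cap\{1,\dots,\alpha\}|-\max(0,\alpha-s_a)\Big)+\sum_{i\le\alpha<j}N_{ij}.
$$

So (4.5) counts the configurations whose graph has $k$ loops, each with weight $\prod_{(ij)\in\Gamma}N_{ij}$.

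The product $w\,\partial_tP$ is a polynomial in $(t,v)$ of bounded degree. The vacua of given genus therefore form a constructible family over the parameter space, and their number is constant on a Zariski open set. It is enough to compute this number on a Zariski dense set. We choose the set given by:

- real $\mu_1>\dots>\mu_M$;
- masses outside finitely many proper subspaces of $\mathcal M$, specified below;
- all sufficiently small $q_\alpha\ne0$.

### 4.2 The weak coupling limit

We show that any sequence of vacua with $q_\alpha\to0$, at fixed masses and $\mu_j$, has a subsequence that converges to a configuration. We pass to subsequences without comment.

**Connectedness.** Suppose a component of $\Sigma$ contains only the points $\infty_j$ with $j$ in a proper subset $I$. Then $\prod_{j\in I}t_j$ is a polynomial dividing $G_M$, so

$$
\sum_{j\in I}b_j=\sum_ak_am_a,\qquad k_a\in\{0,\dots,M\}.
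\tag{4.7}
$$

We exclude these hyperplanes of $\mathcal M$. Then $\Sigma$ is connected.

**The limit of $t$.** Let $\rho$ be the maximum of $1$ and the moduli of the roots of all the $G_\alpha$. Divide $v$, $w$ and the masses by $\rho$. This multiplies $q_\alpha$ by $\rho^{d_{\alpha+1}-d_\alpha}\le1$, so the couplings still tend to zero.

By (4.3), $G_\alpha/(T_1\cdots T_\alpha)$ now converges to a monic polynomial $\hat G_\alpha$ whose roots sum to $\lim(b_1+\dots+b_\alpha)$. Let $\Xi$ be the set of all roots of the $\hat G_\alpha$. It lies in the closed unit disc.

Substitute $t=T_jv^{d_j}y$ in (4.2) and normalize. Only the terms $\alpha=j-1,j$ survive the limit. By Rouché's theorem,

$$
\frac{t_j}{T_jv^{d_j}}\longrightarrow\frac{\hat G_j}{v^{d_j}\hat G_{j-1}}
$$

uniformly on compact subsets of $\mathbb P^1\setminus\Xi$. In particular, away from small discs around $\Xi$, the curve $\Sigma$ eventually consists of $M$ disjoint sheets. Writing $n_j(\xi)$ for the order of $\hat G_j/\hat G_{j-1}$ at $\xi\in\mathbb C$, we have

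$$
\sum_\xi n_j(\xi)=d_j,\qquad \sum_\xi n_j(\xi)\,\xi=\lim b_j .
\tag{4.8}
$$

**The limit of $w$.** Let $\kappa$ be the maximum of $|w|$ over $|v|\le2$. It is attained over $|v|=2$. By the maximum principle, the functions $(w_j-\mu_jv)/(1+\kappa)$ are uniformly bounded on domains that exhaust $\mathbb P^1\setminus\Xi$. They therefore converge to constants $\hat c_j$, whose sum is zero.

Suppose $\kappa\to\infty$. Then $\max_j|\hat c_j|=1$, so the $\hat c_j$ are not all equal. The characteristic polynomial of $w/\kappa$ has bounded degree in $v$, and converges to the polynomial with roots $\hat c_j$. Hence all values of $w/\kappa$ over $|v|\le2$ lie close to the $\hat c_j$, and each $\hat c_j$ is approached. This is impossible, because that part of $\Sigma$ is the complement of $M$ disjoint discs and so is connected.

Thus $\kappa$ is bounded and the $c_j$ converge. Denoting their limits again by $c_j$, we find that the DV curve tends to a union of lines:

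$$
Q\longrightarrow\prod_j\big(w-\mu_jv-c_j\big).
\tag{4.9}
$$

**Balancing.** Fix a point $(\xi,w_0)$ such that $\xi$ is not a limit of flavor masses. By (4.9), the part of $\Sigma$ near this point is bounded by circles around $\xi$ on those sheets whose lines pass through it. On this part $t$ is holomorphic and nonzero. Its winding number on the circle in sheet $j$ is $n_j(\xi)$. The argument principle gives

$$
\sum_{j:\ \mu_j\xi+c_j=w_0}n_j(\xi)=0 .
\tag{4.10}
$$

**Absence of runaway vacua.** Suppose $\rho\to\infty$. Then all rescaled masses tend to zero, and $\Xi$ contains a point of modulus one. For $\xi\ne0$, multiply (4.10) by $w_0\bar\xi$ and sum over $w_0$ and $\xi$. The terms containing $c_j$ drop out by the complex conjugate of the second equation in (4.8). What remains is

$$
0=\sum_{\xi\ne0}|\xi|^2\sum_j\mu_jn_j(\xi)
=\sum_{\xi\ne0}|\xi|^2\sum_{\alpha=1}^{M-1}(\mu_\alpha-\mu_{\alpha+1})\operatorname{ord}_\xi\hat G_\alpha .
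$$

Every term is nonnegative, and one with $|\xi|=1$ is positive. This is a contradiction. Hence $\rho$ is bounded, and (4.8)–(4.10) hold without any rescaling.

**The limiting configuration.** Lines $i$ and $j$ meet over

$$
v_{ij}=\frac{c_j-c_i}{\mu_i-\mu_j}.
$$

By (4.10), $n_j(\xi)$ vanishes unless $\xi$ is some $m_a$ or some $v_{jl}$. The integers $n_j(\xi)$ are bounded by the degrees of the $G_\alpha$. So (4.8) exhibits $(m,b)$ as the image of $(m,c)$ under one of finitely many linear maps.

The pairs $(m,c)$ with $\sum_j c_j=0$ form a space of the same dimension as $\mathcal M$. If two of the points $m_a$, $v_{ij}$ coincided, $(m,c)$ would lie in a hyperplane. Then $(m,b)$ would lie in one of finitely many proper subspaces of $\mathcal M$, which we exclude. So all these points are distinct.

At $v_{ij}$ with $i<j$, equation (4.10) gives $n_i=-n_j=:N_{ij}$, and all other $n_l$ vanish. Moreover $N_{ij}=\operatorname{ord}_{v_{ij}}\hat G_i\ge0$.

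Near $m_a$ the values of $w$ separate the sheets, so each $t_j$ is holomorphic there. By (4.2), $(v-m_a)/t$ satisfies a monic equation with holomorphic coefficients. Hence each $t_j$ has at most a simple zero at $m_a$. Since $\prod_jt_j=G_M$, the sheets on which $t$ vanishes form a set $S_a$ of size $M-s_a$.

Now (4.8) becomes (4.6) together with

$$
b_j=\sum_{a:\,j\in S_a}m_a+\sum_lN_{jl}v_{jl}
=\sum_{a:\,j\in S_a}m_a-\sum_{l\ne j}\frac{|N_{jl}|}{|\mu_j-\mu_l|}\,(c_j-c_l).
\tag{4.11}
$$

If $\Gamma$ were disconnected, summing (4.11) over a component would give a relation (4.7). Thus $(S_a,N_{ij})$ is a configuration.

Finally we determine which nodes of (4.9) are smoothed along the sequence. If $N_{ij}=0$, then $v_{ij}\notin\Xi$ and the two sheets stay disjoint in $\Sigma$, so the node of the DV curve persists. If $N_{ij}>0$, the node is smoothed, for otherwise $t$ would be holomorphic on a disc in sheet $j$ with negative winding number.

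### 4.3 From configurations to vacua

Fix a configuration. The linear part of (4.11) is the Laplacian of a connected graph with positive weights, so (4.11) has a unique solution $c^\circ$ with $\sum_jc_j^\circ=0$. For the masses chosen above, the points $m_a$ and $v_{ij}$ are distinct. We now find all vacua near this limit, by the standard method of opening nodes [22].

**Coordinates.** Consider polynomials $Q$ close to $\prod_j(w-\mu_jv-c^\circ_j)$, with the same terms of top degree and with $\sum_jc_j=0$. The terms of degree $M-1$ are fixed by the asymptotic constants $c_j$. Let $\sigma_{ij}$ be the critical value of $Q$ near the node $(ij)$.

To first order, at fixed $c$, the variation of $\sigma_{ij}$ is the value of $\delta Q$ at that node. Polynomials of degree at most $M-2$ are determined freely by their values at the $\binom M2$ nodes, as the products of $M-2$ of the lines show. Hence $(c,\sigma)$ are local coordinates. By the Morse lemma, the curve near each node is $xy=\sigma_{ij}$.

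Set $\sigma_{ij}=0$ for $(ij)\notin\Gamma$ and normalize those nodes. This gives a family $\Sigma(c,\sigma)$ of $M$ spheres joined by necks along $\Gamma$. When all necks are open, its genus is the number of loops of $\Gamma$.

**The differential $d\log t$.** On $\Sigma(c,\sigma)$ there is a unique differential $\Omega$ with:

- a simple pole of residue $1$ over $m_a$ on each sheet in $S_a$;
- a simple pole of residue $-d_j$ at $\infty_j$, and no further poles;
- period $2\pi i\,N_{jl}$ on the circle around $v_{jl}$ in sheet $j$.

To see this, note that the sections of the dualizing sheaf with simple poles at the marked points form a vector bundle over the $(c,\sigma)$ space. Taking residues and periods maps it to the fixed space of data that obey the residue theorem on each sheet. Our data lie in that space by (4.6). The map is an isomorphism at $\sigma=0$, hence also nearby.

It follows that $\Omega$ is holomorphic in $(c,\sigma)$. At $\sigma=0$ it equals $d\log f_j$ on sheet $j$, where

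$$
f_j=\prod_{a:\,j\in S_a}(v-m_a)\prod_{l\ne j}(v-v_{jl})^{N_{jl}} .
$$

On sheet $j$, cut off at the necks, define $t_j=\exp\int\Omega$, normalized by $t_j\sim T_jv^{d_j}$ at infinity. It is single valued. Its expansion as in (4.3) defines a holomorphic function $b_j(c,\sigma)$, and $b_j(c,0)$ is the right side of (4.11). The residue theorem for $v\Omega$ gives $\sum_jb_j(c,\sigma)=\sum_a(M-s_a)m_a$, so only $M-1$ of these functions are independent.

**Gluing.** In the neck $xy=\sigma_{ij}$ with $i<j$, let $x$ be the coordinate on the side of sheet $i$. There $\Omega=N_{ij}\,dx/x+dh$, with $h$ holomorphic in $x$, $y$ and the parameters. Hence

$$
t_i=T_i\,U\,x^{N_{ij}}\exp h,\qquad t_j=T_j\,U'\,y^{-N_{ij}}\exp h,
$$

where $U$ and $U'$ are nonvanishing holomorphic functions of $(c,\sigma)$. Put $u_{ij}=U/U'$. The $t_j$ glue to a function $t$ with the asymptotics (4.3) exactly when

$$
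b_j(c,\sigma)=b_j,\qquad u_{ij}(c,\sigma)\,\sigma_{ij}^{N_{ij}}=q_iq_{i+1}\cdots q_{j-1}\quad\text{for }(ij)\in\Gamma .
\tag{4.12}
$$

The map $(c,\sigma)\mapsto\big(b_j(c,\sigma),\,u_{ij}^{1/N_{ij}}\sigma_{ij}\big)$ has a block triangular derivative at $(c^\circ,0)$. Its diagonal blocks are the Laplacian in (4.11) and an invertible diagonal matrix. So it is a local biholomorphism. For small $q_\alpha\neq0$, the system (4.12) therefore has exactly $\prod_{(ij)\in\Gamma}N_{ij}$ solutions near $(c^\circ,0)$, all with open necks.

**Conclusion.** For each solution, the characteristic polynomial of $t$ over the $v$-line has the form (4.2), because $t$ is holomorphic at finite $v$ and has $M-s_a$ simple zeros over $m_a$. The curve $\Sigma(c,\sigma)$ is its normalization and carries the function $w$. So each solution is a vacuum.

Different solutions of (4.12) give different vacua, since $P$ determines $w$ and hence $Q$. Different configurations give different vacua, since the limits $f_j$ of $t_j/T_j$ determine the configuration.

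Conversely, by section 4.2 every vacuum at sufficiently weak coupling belongs to one of these families and has $d\log t=\Omega$. It therefore solves (4.12). This proves Theorem 2. $\square$

### 4.4 Examples

For SQCD we have $M=2$, and (4.5) gives

$$
\nu_0=\sum_{p=0}^{N-1}(N-p)\binom{N_f}{p},
$$

in agreement with [10].

For $\mathrm{SU}(N)\times\mathrm{SU}(N)$ with one bifundamental, the configurations have $N_{13}=p$ and $N_{12}=N_{23}=N-p$, with $0\le p<N$. Thus

$$
\nu_0=N^2,\qquad \nu_1=\sum_{p=1}^{N-1}p\,(N-p)^2=\frac{N^2(N^2-1)}{12}.
\tag{4.13}
$$

## 5 Discussion

We have counted the solutions of the factorization condition of [5] for all punctured $A_1$ theories and all linear quivers obeying (4.1), at generic parameters. For the quivers, (4.12) also constructs every vacuum as a convergent series in fractional powers of the couplings. Its second equation has the form of gaugino condensation in an unbroken $\mathrm{SU}(N_{ij})$.

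Our arguments do not cover non-Lagrangian theories of higher rank, or necklace quivers with $N>2$. They also leave out superpotentials of higher degree, because the positivity argument of section 4.2 uses the fact that the limiting DV curve consists of lines.

At $n=o=e=0$ the bracket in (3.1) formally becomes $(4+2z)^{g-1}+(4-2z)^{g-1}$. With $z=2\sin(u/2)$, this is the combination that appears in the degree two partition function of [14]. It suggests, without proving, that vacua of higher rank theories are also counted by a two-dimensional topological theory on $\mathcal C$.

## A Comparison of the two methods

The two theorems were proved independently, and both apply to linear quivers of $\mathrm{SU}(2)$ groups. At $N=2$, equation (4.13) gives $(\nu_0,\nu_1)=(4,1)$, as in the table of section 3.5.

Next take the conformal $\mathrm{SU}(2)^2$ quiver, which is the sphere with five regular punctures. Here

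$$
\chi_1^2\chi_2^2=1+2z_1+2z_2+8z_1z_2+\cdots .
$$

The terms of the graph sum that can contribute to the coefficient of $z_1^2z_2^2$ are

$$
z_1z_2+3z_1^2z_2+3z_1z_2^2+4z_1^2z_2^2\quad(k=0),\qquad z_1^2z_2^2\quad(k=1).
$$

So (4.5) gives $\nu_0=8+6+6+4=24$ and $\nu_1=1$. Equation (1.1) with $g=0$ and $n=5$ gives $4\binom42=24$ and $\binom44=1$.
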